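\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\DO}{\Delta_\Omega}

\title{String Topology for Lie Groups\\ in Generalized Homology Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hepworth computed the string topology Batalin--Vilkovisky algebra of a compact Lie group $G$ in ordinary homology, and left open how far his description extends to other multiplicative homology theories. We prove that it holds in every theory that is complex orientable up to degree $2h-1$, where $h$ is the Coxeter number of $G$. This bound is optimal for every group at every prime. The condition is also necessary, except at the prime $2$ for $\mathrm G_2$, $\mathrm E_7$, $\mathrm E_8$ and an explicit family of spin groups, where we show that it is not. In particular, the description holds for all compact Lie groups if and only if the theory is complex orientable. For $G=S^3$ we compute the BV-operator in every theory.
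\end{abstract}

\section{Introduction}

Chas and Sullivan \cite{CS} discovered that the shifted homology of the free loop space $LM$ of a closed oriented manifold is a Batalin--Vilkovisky algebra. Its product is the \emph{loop product}, and its \emph{BV-operator} $\Delta$ comes from the circle action on $LM$. Cohen and Jones \cite{CJ} realized the loop product by a ring spectrum $LM^{-TM}$, so both operations exist in any multiplicative homology theory in which $M$ is oriented.

Let $G$ be a compact connected Lie group and $E$ a ring spectrum, always assumed homotopy commutative. Translation trivializes $TG$, so we have rings
\[\EE_\ast(G)=E_\ast(G^{-TG})=E_{\ast+\dim G}(G),\qquad \EE_\ast(LG)=E_\ast(LG^{-TG})=E_{\ast+\dim G}(LG).\]
The operator $\Delta$ is the action of the suspension $\iota\in\tilde E_1(S^1)$ of the unit. When $E$ is ordinary homology with coefficients in any commutative ring, Hepworth \cite[Theorem 1]{Hep} proved that
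\begin{equation}\label{Hepworth}
\begin{gathered}
\EE_\ast(LG)\cong E_\ast(\Omega G)\otimes_{E_\ast}\EE_\ast(G)\quad\text{as rings,}\\
\Delta(a\otimes x)=\sum(-1)^{|a_{(1)}|}a_{(1)}\otimes\sigma(a_{(2)})x.
\end{gathered}
\end{equation}
Here the isomorphism comes from the splitting $LG\cong\Omega G\times G$, the coproduct of $a$ is $\sum a_{(1)}\otimes a_{(2)}$, the map $\sigma\colon E_\ast(\Omega G)\to E_{\ast+1}(G)$ is the homology suspension, and $E_\ast(G)$ acts on $\EE_\ast(G)$ by translation. The sign is trivial in his setting, because $\Omega G$ has a cell structure with only even cells \cite{Bott56}.

Menichi \cite{Men} extended this result to group actions, and Kupers \cite{Kup} and Mukilraj~K \cite{Muk} made it explicit for many groups, all in ordinary homology. Meier \cite{Mei} studied the loop homology rings of spheres in generalized theories. Hepworth remarks in \cite[\S1]{Hep} that his theorem extends to theories with coefficients in even degrees, and leaves the case of a general theory open. That case is the subject of this paper. We need four notions.

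\begin{enumerate}
\item \emph{Regularity.} We call $E$ \emph{$G$-regular} if Hepworth's theorem holds for it as it stands. This means that $E_\ast(\Omega G)$ is free on the cells of $\Omega G$, in the sense that its Atiyah--Hirzebruch spectral sequence collapses, and that \eqref{Hepworth} holds. The first condition provides the coproduct. For connective $E$ it is equivalent to flatness of $E_\ast(\Omega G)$.

\item \emph{Partial orientations.} We call $E$ \emph{$m$-orientable} if the standard generator of $\tilde E^2(\CP^1)$ extends to $\CP^m$. The universal example is Ravenel's Thom spectrum $X(m)$ over $\Omega SU(m)$.

\item \emph{The Coxeter number.} We write $h$ for the largest Coxeter number of a simple factor of $G$, with $h=1$ for a torus. For example, $h=n$ for $SU(n)$ and $h=2n$ for $Sp(n)$.

\item \emph{Anomalous groups.} We call a simple group \emph{anomalous} if its universal cover is $\mathrm G_2$, $\mathrm E_7$, $\mathrm E_8$, or $\Spin(N)$ with $N\geqslant7$ and neither $N-1$ nor $N-2$ a power of $2$.
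\end{enumerate}

\begin{theorem}\label{Main}
Let $G$ be a compact connected Lie group and $E$ a ring spectrum.
\begin{enumerate}
\item[(a)] If $E$ is $(2h-1)$-orientable, then it is $G$-regular.
\item[(b)] The converse holds if $G$ has no anomalous simple factor. It holds for every $G$ if $2$ is invertible in $E_\ast$.
\end{enumerate}
\end{theorem}

One would like the converse without exceptions. This is false, and the list of exceptions is exact.

\begin{theorem}\label{Anomalous}
Let $G$ be simply connected, simple and anomalous, and let $q$ be the power of $2$ with $h\leqslant q\leqslant 2h-1$.
\begin{enumerate}
\item[(a)] Every $G$-regular ring spectrum is $(q-1)$-orientable.
\item[(b)] The Postnikov section $\tau_{\leqslant 2q-3}X(q-1)_{(2)}$ is $G$-regular but not $q$-orientable.
\item[(c)] The spectrum $X(q-1)_{(2)}$ is not $G$-regular.
\end{enumerate}
\end{theorem}

So for these groups regularity is not equivalent to $m$-orientability for any $m$. Nevertheless the bound in Theorem~\ref{Main}(a) is optimal for every group.

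\begin{corollary}\label{Consequences}
\begin{enumerate}
\item[(a)] For every $G$ and every power $q=p^k$ of a prime with $1<q\leqslant2h-1$, the spectrum $X(q-1)_{(p)}$ is not $G$-regular.
\item[(b)] The $p$-local sphere spectrum is $G$-regular if and only if $p\geqslant 2h$.
\item[(c)] A ring spectrum is $G$-regular for all $G$ if and only if it is complex orientable.
\end{enumerate}
\end{corollary}

For example, $MO$ and $MSO$ are regular for every $G$, although they have coefficients in odd degrees. A theory that detects the Hopf map $\eta$ is not $2$-orientable, so $KO$, $M\Spin$ and $\mathit{tmf}$ are regular only for tori.

In a general theory \eqref{Hepworth} acquires a correction term $\DO a\otimes x$, where $\DO$ comes from the rotation of $\Omega G=LG/G$. This follows from the calculation of Hepworth and Menichi \cite{Hep,Men}, and our task is to decide when the term vanishes. Sufficiency is a degree count. For necessity we use divided difference operators to move the problem to classes of degree two on the affine flag manifold, and then apply a theorem of Ka\v c \cite{Kac}.

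Two earlier results are similar in spirit. McGibbon \cite{McG} proved that a simply connected simple group is $p$-locally homotopy commutative exactly when $p>2h$, with two further cases; compare Corollary~\ref{Consequences}(b). Hahn and Yuan \cite{HY} proved that the stable splitting of $\Omega SU(n)$ respects the double loop structure over $MU$, but in general not over the sphere.

Proposition~\ref{Criterion} gives a necessary and sufficient condition for regularity that covers the anomalous groups too. For those groups we have not reduced it to explicit relations in $E_\ast$, and it would be interesting to do so.

Section~\ref{Preliminaries} introduces the correction term and recalls partial orientations. Section~\ref{Example} computes $\Delta$ for $S^3$ in every theory. Section~\ref{Sufficiency} proves Theorem~\ref{Main}(a). Section~\ref{Flag} proves the criterion just mentioned, from which section~\ref{Necessity} deduces Theorems~\ref{Main}(b) and~\ref{Anomalous}(a). The remaining statements are proved in section~\ref{AnomalousSection}.

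\section{Rotations and partial orientations}\label{Preliminaries}

Homology and cohomology are integral unless coefficients are specified.

\subsection{The correction term.}

For a map $f\colon S^1\times X\to X'$ define $f^\sharp\colon E_\ast(X)\to E_{\ast+1}(X')$ by $f^\sharp(z)=f_\ast(\iota\times z)$. This vanishes if $f$ is independent of its first variable. Both $\Delta$ and $\sigma$ are of this form, for the rotation and evaluation maps respectively.

\begin{lemma}\label{Leibniz}
Given a map $(S^1)^n\times X\to X'$, let $f$ be its restriction to the diagonal circle and $f_i$ its restriction to the $i$-th coordinate circle. Then $f^\sharp=\sum f_i^\sharp$.
\end{lemma}
\begin{proof}
The diagonal is the sum of the coordinate circles in $\pi_1((S^1)^n)$, and the Hurewicz map to $\tilde E_1((S^1)^n)$ is additive.
\end{proof}

Identify $\Omega G\times G$ with $LG$ by sending $(\delta,g)$ to the loop $t\mapsto\delta(t)g$. Rotation by $s\in S^1=\mathbb R/\Z$ becomes
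\begin{equation}\label{Rotation}
(\delta,g)\mapsto(\tau(s,\delta),\delta(s)g),\qquad\text{where}\quad \tau(s,\delta)(t)=\delta(s+t)\delta(s)^{-1}.
\end{equation}
Put $\DO=\tau^\sharp$ and $\kappa(s,\delta,g)=(\delta,\delta(s)g)$. The next statement is proved as in ordinary homology \cite[\S4]{Hep}, \cite[\S4]{Men}.

\begin{proposition}\label{General}
There is an equivalence of ring spectra $LG^{-TG}\simeq\Omega G_+\wedge G^{-TG}$, under which $\Delta=(\tau\times\Id)^\sharp+\kappa^\sharp$ for every $E$. If $E_\ast(\Omega G)$ is flat over $E_\ast$, then the ring isomorphism in \eqref{Hepworth} holds and
\[\Delta(a\otimes x)=\DO a\otimes x+\sum(-1)^{|a_{(1)}|}a_{(1)}\otimes\sigma(a_{(2)})x.\]
In that case \eqref{Hepworth} holds if and only if $\DO=0$.
\end{proposition}
\begin{proof}
Under our identification, evaluation at $0$ is the projection to $G$ and concatenation takes place in the factor $\Omega G$. The Pontrjagin--Thom collapse that defines the loop product is therefore the identity of $\Omega G\times\Omega G$ smashed with the collapse for the diagonal of $G$. This gives the equivalence. The formula for $\Delta$ is Lemma~\ref{Leibniz} applied to the two occurrences of $s$ in \eqref{Rotation}, and the flat case follows from the K\"unneth isomorphism. For the last claim let $x$ be the class of a point, which spans a free summand of $\EE_\ast(G)$.
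\end{proof}

The Pontrjagin product is commutative and may be computed using pointwise multiplication of loops. Set
\[\beta(s,\delta,\delta')=\delta\cdot\big(\delta(s)\,\delta'\,\delta(s)^{-1}\big),\qquad \{a,b\}=\beta^\sharp(a\times b).\]

\begin{lemma}\label{Bracket}
For $a,b,c\in E_\ast(\Omega G)$ of even degree,
\[\DO(ab)=(\DO a)b+a\DO b+\{a,b\},\qquad \{a,bc\}=\{a,b\}c+\{a,c\}b.\]
\end{lemma}
\begin{proof}
We have $\tau(s,\delta\delta')=\tau(s,\delta)\cdot\big(\delta(s)\tau(s,\delta')\delta(s)^{-1}\big)$. Give the two rotations and the conjugation independent parameters and apply Lemma~\ref{Leibniz}. For the second identity, do the same with the conjugations of $\delta'$ and of $\delta''$ in $\beta(s,\delta,\delta'\delta'')$.
\end{proof}

\subsection{The Atiyah--Hirzebruch spectral sequence.}

Let $X$ be a complex with only even cells whose components have finite type. Call $X$ \emph{$E$-free} if the Atiyah--Hirzebruch spectral sequence for $E_\ast(X)$ collapses. It is enough that the integral homology classes be permanent cycles. It is equivalent that the spectral sequence for $E^\ast(X)$ collapse, because the first nonzero differentials in the two are adjoint; see \cite[Part II]{Adams}. If $X$ is $E$-free then $E_\ast(X)$ is free on lifts of the cells, and every subcomplex is $E$-free and injects in $E$-homology.

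By Proposition~\ref{General}, \emph{$E$ is $G$-regular if and only if $\Omega G$ is $E$-free and $\DO=0$.} A ring map $E\to E'$ carries a basis of cells to a basis of cells. Hence it transfers both freeness and regularity from $E$ to $E'$.

If $E$ is connective and $E_\ast(X)$ is flat, then $X$ is $E$-free. Indeed, put $H'=H\pi_0E$. The K\"unneth isomorphism for $E_\ast(X_+\wedge H')$ and the split surjection $E\wedge H'\to H'$ show that the edge map $E_\ast(X)\to H_\ast(X;\pi_0E)$ is onto.

The following obstruction theory is standard.

\begin{lemma}\label{Obstruction}
Let $m\geqslant2$ and let $E$ be $(m-1)$-orientable. There is an element $\chi_m\in\pi_{2m-3}E$, natural in $E$, with these properties.
\begin{enumerate}
\item[(i)] For any space $X$ and $x\in H^2(X)$, we have $d_rx=0$ for $r<2m-2$ and $d_{2m-2}x=\chi_mx^m$.
\item[(ii)] $E$ is $m$-orientable if and only if $\chi_m=0$.
\item[(iii)] If $m$ is a power of a prime $p$ then $p\chi_m=0$. Otherwise $\chi_m=0$.
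\end{enumerate}
\end{lemma}
\begin{proof}
The spectrum $E$ is $k$-orientable exactly when the generator $x\in H^2(\CP^\infty)$ has $d_rx=0$ for $r\leqslant2k-2$. So by multiplicativity all differentials for $\CP^\infty$ and $\CP^\infty\times\CP^\infty$ vanish before $d_{2m-2}$. Define $\chi_m$ by $d_{2m-2}x=\chi_mx^m$. Then (ii) is clear and (i) follows by naturality. On $\CP^\infty\times\CP^\infty$ we get $\chi_m(x+x')^m=\chi_mx^m+\chi_mx'^m$. Thus $\binom mi\chi_m=0$ for $0<i<m$, which gives (iii).
\end{proof}

We use the following facts from \cite[\S6.5]{Rav}. The ring spectrum $X(m)$ is $m$-orientable, and it admits a ring map to every $m$-orientable $E$. Its homology is the subring $\Z[b_1,\ldots,b_{m-1}]$ of $H_\ast MU$. Hence $\pi_iX(m)\cong\pi_iMU$ for $i\leqslant2m-2$, and
\begin{equation}\label{Even}
\pi_iX(m)=0\quad\text{for odd }i\leqslant2m-3.
\end{equation}

\section{A simple example}\label{Example}

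The ring $H_\ast(\Omega S^3)$ is polynomial on a spherical class $u$ of degree $2$. So $\Omega S^3$ is $E$-free for every $E$, and $E_\ast(\Omega S^3)=E_\ast[u]$.

\begin{proposition}\label{Sphere}
There is a generator $\nu$ of the stable stem $\pi_3^s\cong\Z/24$ such that, for every $E$, the BV-operator on $\EE_\ast(LS^3)=E_\ast[u]\otimes_{E_\ast}\EE_\ast(S^3)$ is
\[\Delta(u^k\otimes x)=ku^{k-1}\otimes\sigma(u)x+\Big(\tbinom{k+1}{2}\eta u^k+k(k-1)\nu u^{k-1}\Big)\otimes x.\]
In particular, $E$ is $S^3$-regular if and only if $\eta$ and $2\nu$ vanish in $E_\ast$.
\end{proposition}
\begin{proof}
The class $u$ is primitive, and Lemma~\ref{Leibniz} gives $\sigma(u^k)=0$ for $k\neq1$. This accounts for the first term. It remains to compute $\DO$, for which we may take $E$ to be the sphere spectrum.

The bottom cell of $\Omega SU(2)=LSU(2)/SU(2)$ is the image of the loops
\[t\mapsto\begin{pmatrix}a&be^{2\pi it}\\-\bar be^{-2\pi it}&\bar a\end{pmatrix},\qquad |a|^2+|b|^2=1.\]
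The circle rotates this $2$-sphere once about its basepoint. The $J$-homomorphism takes this loop of rotations to $\eta$, so $\DO u=\eta u$.

Next write $\beta(s,\delta,\delta')=\delta\cdot[\delta(s),\delta']\cdot\delta'$. On $S^1\times S^2\times S^2$ the commutator factors through a map $\omega\colon S^5\to\Omega S^3$, adjoint up to sign to the Samelson square of the identity of $S^3$. Expand the diagonals of the two primitive classes $u$ in $\{u,u\}$. Any term in which a copy of $u$ enters an outer factor vanishes, since the commutator is then constant. Thus $\{u,u\}$ is the stable class of $\omega$ in $\pi_3^s\,u\oplus\pi_1^s\,u^2$. The first coordinate is detected by $\sigma$, and the second by the James--Hopf map $\Omega S^3\to\Omega S^5$.

The Samelson square generates $\pi_6(S^3)\cong\Z/12$ \cite{James}. This group injects into $\pi_3^s$, and its generators have Hopf invariant $\eta$ \cite{Toda}. Hence $\{u,u\}=2\nu u+\eta u^2$ for some generator $\nu$. Finally, Lemma~\ref{Bracket} gives $\DO(u^k)=ku^{k-1}\DO u+\binom k2u^{k-2}\{u,u\}$.
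\end{proof}

\section{Proof of Theorem~\ref{Main}(a)}\label{Sufficiency}

We first extract a uniform statement from known calculations.

\begin{lemma}\label{Generators}
The ring $H_\ast(\Omega G)$ is generated in degrees at most $2h-2$.
\end{lemma}
\begin{proof}
This ring is the tensor product of $\Z[\pi_1G]$ with the corresponding rings for the simple factors of the universal cover. So assume that $G$ is simple and simply connected. The indecomposables then have finite type, and it suffices to work modulo each prime $p$.

If $H_\ast(G)$ has no $p$-torsion, then $H^\ast(G;\F_p)$ is exterior on odd generators of degree at most $2h-1$. The cobar spectral sequence for $H_\ast(\Omega G;\F_p)$ then starts from a polynomial ring on even generators of degree at most $2h-2$, and it collapses.

For the spin groups at $p=2$ the claim is contained in Bott's calculation \cite{Bott58}; the generators are listed in \cite[\S6.3]{Hep}. For the exceptional groups at their torsion primes the rings are presented in \cite{KK} for $p=2$, in \cite{HH} for $p=3$ and in \cite{HHK} for $p=5$. The top generators for $\mathrm G_2,\mathrm F_4,\mathrm E_6,\mathrm E_7,\mathrm E_8$ have degrees $10,22,22,34,58$, which equal $2h-2$.
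\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}(a)]
Regularity is transferred by ring maps, so we may take $E=X(2h-1)$. By \eqref{Even} its homotopy vanishes in odd degrees up to $4h-5$. The generators in Lemma~\ref{Generators} are therefore permanent cycles. So $\Omega G$ is $E$-free, and $E_\ast(\Omega G)$ is generated as an $E_\ast$-algebra by a set $S$ of classes of even degree at most $2h-2$.

Let $J$ be the kernel of $E_\ast(\Omega G)\to E_\ast(\pi_0\Omega G)$. It is free on generators of even degree at least $2$, so it vanishes in odd degrees up to $4h-3$. After projection to $\pi_0\Omega G$ the maps $\tau$ and $\beta$ are independent of $s$. Hence $\DO$ and the bracket take values in $J$. For $a,b\in S$ the classes $\DO a$ and $\{a,b\}$ have odd degree at most $4h-3$, so they vanish.

The second identity of Lemma~\ref{Bracket} now gives $\{a,c\}=0$ for $a\in S$ and every monomial $c$ in $S$. The first gives $\DO c=0$, by induction on the length of $c$. Thus $\DO=0$.
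\end{proof}

\section{The affine flag manifold}\label{Flag}

In this section $G$ is simple and simply connected, of rank $\ell$, with maximal torus $T$. The circle acts by rotation on $LG/G=\Omega G$ and on $LG/T=\Omega G\times G/T$. Form the associated bundles over $S^2$,
\[Y=S^3\times_{S^1}LG/G,\qquad Z=S^3\times_{S^1}LG/T.\]
Each is obtained from its fibre $X$ by attaching $D^2\times X$ along the action map $S^1\times X\to X$. In particular both have only even cells. Let $\hbar$ generate $H^2(S^2)$. Then $H^\ast(Y)$ and $H^\ast(Z)$ are free over $\Z[\hbar]/\hbar^2$, and reduce modulo $\hbar$ to the cohomology of the fibres.

We recall some Schubert calculus; see \cite[Chapter 8]{PS} and \cite[Chapter XI]{Kumar}. The affine Weyl group has simple reflections $s_0,\ldots,s_\ell$, and its elements $w$ index a basis $\xi_w$ of $H^\ast(LG/T)$. The subring $H^\ast(LG/G)$ is spanned by the $\xi_w$ with $ws_i>w$ for all $i\neq0$. Each $s_i$ determines a rotation-invariant subgroup $P_i\subset LG$ containing $T$, with $P_i/T\cong S^2$. Integration along the fibres of $LG/T\to LG/P_i$, followed by pullback, is the divided difference operator
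\begin{equation}\label{Demazure}
\partial_i\xi_w=\begin{cases}\xi_{ws_i}&\text{if }ws_i<w,\\0&\text{otherwise.}\end{cases}
\end{equation}
Choose lifts $\omega_i\in H^2(Z)$ of the $\xi_{s_i}$, and put $A_i=H^\ast(S^3\times_{S^1}LG/P_i)$. The Leray--Hirsch theorem gives $H^\ast(Z)=A_i\oplus A_i\omega_i$. The operator $\partial_i(a+b\omega_i)=b$ on $H^\ast(Z)$ is $\hbar$-linear and reduces to \eqref{Demazure}.

\begin{proposition}\label{Criterion}
For any ring spectrum $E$ the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is $G$-regular.
\item[(ii)] $Y$ is $E$-free.
\item[(iii)] $Z$ is $E$-free.
\item[(iv)] Every class in $H^2(Z)$ is a permanent cycle in the Atiyah--Hirzebruch spectral sequence for $E^\ast(Z)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $Y/\Omega G=\Sigma^2\Omega G_+$, and the boundary map of the pair $(Y,\Omega G)$ is $\pm\DO$. If $Y$ is $E$-free, then its subcomplex $\Omega G$ is $E$-free and injects in $E$-homology, so $\DO=0$. Conversely, assume (i). The boundary map for the pair of $2n$-skeleta is a map
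\[E_{2n-2}(\Omega G^{(2n-2)})\longrightarrow E_{2n-1}(\Omega G^{(2n)}).\]
It vanishes, because its target injects into $E_{2n-1}(\Omega G)$ and $\DO=0$. So the $2n$-cells of $Y$ outside $\Omega G$ are permanent cycles, as are those inside. Hence (i) and (ii) are equivalent.

The subring $H^\ast(Y)$ is a direct summand of $H^\ast(Z)$, so (iii) implies (ii). It clearly implies (iv). For the converses, suppose that the cohomological differentials for $Z$ vanish before $d_r$. Put $\pi=\pi_{r-1}E$. Then $d_r$ is determined by a derivation
\[D\colon H^\ast(Z)\longrightarrow H^{\ast+r}(Z)\otimes\pi\]
with $D\hbar=0$, and we must show that $D=0$. Since $A_i$ is a direct summand of $H^\ast(Z)$, the earlier differentials vanish for $S^3\times_{S^1}LG/P_i$ too. Naturality then gives $D(A_i)\subset A_i\otimes\pi$. Consequently
\begin{equation}\label{Commute}
D\omega_i=0\quad\Longrightarrow\quad D\partial_i=\partial_iD.
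\end{equation}

We claim that $D\omega_j=0$ for all $j$. This is immediate under (iv). Under (ii) we use induction on the distance from $0$ to $j$ in the affine Dynkin diagram. Take a shortest path $0=i_0,i_1,\ldots,i_k=j$. The element $w=s_{i_k}\cdots s_{i_0}$ has only one reduced expression, so $\xi_w$ lies in $H^\ast(LG/G)$. Lift it to $\xi\in H^\ast(Y)$. Then $D\xi=0$ by (ii), while \eqref{Demazure} gives
\[\partial_{i_{k-1}}\cdots\partial_{i_0}\xi\equiv\omega_j\pmod\hbar.\]
By induction and \eqref{Commute}, $D$ commutes with the operators on the left. This proves the claim.

Thus $D$ commutes with every $\partial_i$. Let $f\in H^\ast(Z)$ have positive degree, and suppose that $D$ vanishes in lower degrees. Then $\partial_iDf=D\partial_if=0$ for all $i$. By \eqref{Demazure}, an element of positive degree in $H^\ast(LG/T)\otimes\pi$ that is killed by every $\partial_i$ is zero. Applying this once gives $Df=\hbar g$ for a unique $g\in H^\ast(LG/T)\otimes\pi$. The element $g$ has positive degree and is killed by every $\partial_i$, so $g=0$. Hence $D=0$.
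\end{proof}

\section{Proof of Theorems~\ref{Main}(b) and \ref{Anomalous}(a)}\label{Necessity}

By Lemma~\ref{Obstruction} and Proposition~\ref{Criterion}, we need classes in $H^2(Z)$ with a high power that is nonzero modulo $p$.

\subsection{Powers of classes of degree two.}

In this subsection $G$ is simple and simply connected, and coefficients are in $\F_p$. Let $\psi\colon H^\ast(BT)\to H^\ast(G/T)$ be the characteristic homomorphism. Its kernel is $I=H^{\mathrm{even}}(BT,G/T)$. Pulling back along $(EG,G)\to(BT,G/T)$ assigns to $\theta\in I$ of degree $2k$ a class $\alpha(\theta)\in H^{2k}(EG,G)\cong H^{2k-1}(G)$. We use two known results.

\begin{enumerate}
\item[(K)] The ideal $I$ is generated by $\ell$ homogeneous polynomials $\theta_1,\ldots,\theta_\ell$, and the classes $\alpha(\theta_i)$ form a basis for the odd-degree indecomposables of $H^\ast(G)$.
\item[(B)] The cohomology suspension $\sigma^\ast\colon H^\ast(G)\to H^{\ast-1}(\Omega G)$ is injective on odd-degree indecomposables.
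\end{enumerate}

Statement (K) is due to Ka\v c \cite{Kac}. See also \cite[Lemmas 2.1 and 3.2]{DZ}, and \cite[(3.8)]{DZ} for this description of the generators. At $p=2$ those results say that the $\alpha(\theta_i)$ generate together with even classes. They form a basis because the standard presentations \cite{MT} have exactly $\ell$ odd generators. Statement (B) is a case of the suspension theorem for simply connected $H$-spaces \cite[\S5]{Bro}, \cite{Clark}.

Order the $\theta_i$ by increasing degree, and let $2d=2d(G,p)$ be the degree of $\theta_\ell$. So $2d-1$ is the largest odd degree of a generator of $H^\ast(G)$. If $G$ has no $p$-torsion then $d=h$. All other cases are in the following table \cite{MT}, \cite[\S2]{DZ}, where $N\geqslant7$ and $2^s<N\leqslant2^{s+1}$.
\[
\begin{array}{c|cccccc}
G&\Spin(N)&\mathrm G_2&\mathrm F_4&\mathrm E_6&\mathrm E_7&\mathrm E_8\\\hline
h&2\lfloor(N-1)/2\rfloor&6&12&12&18&30\\
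d(G,2)&2^s&3&12&12&14&15\\
d(G,3)&h&h&8&9&18&24\\
d(G,5)&h&h&h&h&h&24
\end{array}
\]
Note that $\Spin(N)$ is anomalous exactly when $N\geqslant2^s+3$, that is, when $h>2^s$. Inspection of the table gives the following.

\begin{lemma}\label{Table}
Let $m\leqslant2h-1$ be a power of $p$. Then $m\geqslant2d(G,p)$ if and only if $G$ is anomalous, $p=2$ and $m\geqslant h$.\qed
\end{lemma}

\begin{proposition}\label{Powers}
If $0<m<2d(G,p)$, then some $x\in H^2(Z;\F_p)$ has $x^m\neq0$.
\end{proposition}
\begin{proof}
Write $X=\Omega G\times G/T$, so that $Z$ is obtained from $X$ by attaching $D^2\times X$ along \eqref{Rotation}. Regard $G$ as an orbit of the right action on $EG$. Extend the evaluation map $S^1\times\Omega G\to G$ to a map $c\colon D^2\times\Omega G\to EG$. The formulas
\[(\delta,gT)\mapsto gT,\qquad(z,\delta,gT)\mapsto c(z,\delta)gT\]
are compatible with \eqref{Rotation}, and define a map of pairs $\gamma\colon(Z,X)\to(BT,G/T)$. The group
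\[H^\ast(Z,X)=\hbar\otimes H^\ast(\Omega G)\otimes H^\ast(G/T)\]
injects into $H^\ast(Z)$. Restricting to $gT=T$ shows that
\[\gamma^\ast\theta_i=\pm\hbar\otimes\sigma^\ast\alpha(\theta_i)\otimes1+(\text{terms of lower degree in }H^\ast(\Omega G)).\]
Moreover $c$ is nullhomotopic. So for $f\in H^\ast(BT)$, the class $\gamma^\ast f$ acts on $H^\ast(Z,X)$ as multiplication by $\psi(f)$ in the last factor.

Suppose that $\gamma^\ast x^m=0$ for every $x\in H^2(BT)$. Restricting to $X$ gives $x^m\in I$, so $x^m=\sum f_i\theta_i$ with $f_i$ homogeneous. Take the component of $\gamma^\ast x^m\in H^\ast(Z,X)$ whose middle factor has degree $2d-2$. We obtain
\[\sum_{|\theta_i|=2d}\sigma^\ast\alpha(\theta_i)\otimes\psi(f_i)=0.\]
The classes $\sigma^\ast\alpha(\theta_i)$ are linearly independent by (K) and (B), so $f_\ell\in I$. But $f_\ell$ has degree $2m-2d<2d$, so it lies in $(\theta_1,\ldots,\theta_{\ell-1})$. Hence $x^m\in(\theta_1,\ldots,\theta_{\ell-1})$ for every $x\in H^2(BT)$. This contradicts Krull's height theorem, since $H^\ast(BT)$ is a polynomial ring in $\ell$ variables.
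\end{proof}

\subsection{Completion of the proofs.}

Let $E$ be $G$-regular, and let $G'$ be a simple factor of the universal cover of $G$. Then $\Omega G'$ is a rotation-equivariant retract of $\Omega G$, so $E$ is $G'$-regular. There is nothing to prove for a torus. We may therefore assume that $G$ is simple and simply connected.

Every $E$ is $1$-orientable. Suppose that $E$ is $(m-1)$-orientable, with $2\leqslant m\leqslant2h-1$. By Lemma~\ref{Obstruction}, $\chi_m=0$ unless $m$ is a power of a prime $p$, and then $p\chi_m=0$. Assume that we are in the latter case and that $m<2d(G,p)$. Proposition~\ref{Powers} gives an integral class $x\in H^2(Z)$ such that $x^m$ has a coordinate prime to $p$ in the free abelian group $H^{2m}(Z)$. The spectral sequence for $Z$ collapses by Proposition~\ref{Criterion}. Hence
\[x^m\otimes\chi_m=0\quad\text{in }H^{2m}(Z)\otimes\pi_{2m-3}E,\]
and so $\chi_m=0$.

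By Lemma~\ref{Table}, this induction can stop only if $G$ is anomalous and $m$ is the power of $2$ with $h\leqslant m\leqslant2h-1$. Even then it continues if $2$ is invertible. This proves Theorems~\ref{Main}(b) and~\ref{Anomalous}(a).\qed

\section{String topology of the anomalous groups}\label{AnomalousSection}

\subsection{A constraint on line bundles.}

\begin{lemma}\label{LineBundles}
Let $q>1$ be a power of a prime $p$. Let $X$ be a finite complex with only even cells, of dimension at most $4q-2$, which is $X(q-1)_{(p)}$-free. Then $L^q-1\in pK^0(X)$ for every complex line bundle $L$ on $X$.
\end{lemma}
\begin{proof}
Localize at $p$. Let $S_j$ be the primitive Landweber--Novikov operation in $MU$-cohomology \cite[Part I]{Adams}. It is a derivation, and sends the Euler class $x$ of a line bundle to $x^{j+1}$. Under the Thom isomorphism it corresponds to the $j$-th Newton class in $MU^\ast(BU)$. That class is primitive, and vanishes on $\CP^{q-2}$ if $j\geqslant q-1$. Since $\CP^{q-2}$ generates the ring $MU_\ast(\Omega SU(q-1))$, the class then vanishes on $\Omega SU(q-1)$. So for $j\geqslant q-1$ the operation $S_j$ kills every class that comes from $X(q-1)$-cohomology.

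Let $F(x,y)=\sum a_{ij}x^iy^j$ be the formal group law of $MU$, and write $w(x)=(\partial_yF)(x,0)=\sum w_ix^i$. On finite complexes $R=\sum_iw_iS_{q-1+i}$ is a natural derivation, with $R(x)=w(x)x^q$ on Euler classes. Apply $R$ to $F(x,y)$ on products of projective spaces. The identities $w(x)\partial_xF=w(F)=w(y)\partial_yF$ give
\[\sum R(a_{ij})x^iy^j=w(F)\,\big(F^q-x^q-y^q\big).\]
Modulo $p$ the right side is divisible by $x^qy^q$. So $R(a_{ij})\equiv0$ for $i+j<2q$. The elements $a_{ij}\in MU_{2(i+j-1)}$ generate $MU_\ast$, and therefore $R$ vanishes modulo $p$ on $MU_n$ for $n\leqslant4q-4$.

By hypothesis $MU^\ast(X)$ has a basis $e_k$, indexed by the cells, that comes from $X(q-1)$-cohomology. Write the Euler class of $L$ as $x=\sum c_ke_k$. Each $c_k\in MU_\ast$ has degree at most $4q-4$, so
\[w(x)x^q=R(x)=\sum R(c_k)e_k\equiv0\pmod p.\]
As $w(x)$ is a unit, $x^q\equiv0$. The Todd orientation $MU\to K$ now gives $L^q-1\equiv(L-1)^q\equiv0\pmod p$.
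\end{proof}

The conclusion is false for the Hopf bundle on $\CP^q$. We thus recover the known fact that
\begin{equation}\label{NotOrientable}
X(q-1)_{(p)}\text{ is not $q$-orientable.}
\end{equation}

\subsection{Proof of Theorem~\ref{Anomalous}(b).}

Let $G$ and $q$ be as in Theorem~\ref{Anomalous}, and let $y$ generate $H^2(\Omega G)$. We use Bott's maps \cite{Bott58}
\[f_i\colon G/T\to\Omega G,\qquad f_i(gT)(t)=g\exp(t\lambda_i)g^{-1}\exp(-t\lambda_i),\]
where $\lambda_1,\ldots,\lambda_\ell$ are the fundamental coweights, scaled so that $\exp\lambda_i$ is central. The map $f_i$ is constant on the sphere $P_j/T\subset G/T$ for $j\neq i$. On $P_i/T$ it represents a generator of $\pi_2(\Omega SU(2))$, followed by the inclusion of the $i$-th root subgroup. Hence
\begin{equation}\label{Index}
f_i^\ast y=\pm n_i\varpi_i,
\end{equation}
where $\varpi_i\in H^2(G/T)$ is the fundamental weight and $n_i$ is the Dynkin index of the root subgroup. This index is $1$ for a long root and $3$ for the short root of $\mathrm G_2$.

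\begin{lemma}\label{Vanishing}
Every $x\in H^2(Z;\F_2)$ satisfies $x^q=0$.
\end{lemma}
\begin{proof}
Work modulo $2$ and put $m=q/2$. Then $m\geqslant d(G,2)$ by Lemma~\ref{Table}. Write $y=\sigma^\ast\alpha$ with $\alpha\in H^3(G)$, so that
\[y^m=\sigma^\ast(Sq^m\cdots Sq^4Sq^2\alpha).\]
The class in parentheses has odd degree $2m+1>2d(G,2)-1$, so it is decomposable. Hence $y^m=0$; compare \cite{Kono}.

If $G$ is simply laced or equal to $\mathrm G_2$, then \eqref{Index} gives $\varpi_i^m=0$ for all $i$. If $G=\Spin(N)$ with $N$ odd, then $\Spin(N+1)$ is anomalous with the same $q$, and its weights restrict onto those of $G$. So $\varpi_i^m=0$ in this case too. Since $m$-th powers are additive, they vanish on all of $H^2(\Omega G\times G/T)$. For $x\in H^2(Z)$ the class $x^m$ is therefore divisible by $\hbar$, and its square is zero.
\end{proof}

Let $E=\tau_{\leqslant2q-3}X(q-1)_{(2)}$. This ring spectrum is $(q-1)$-orientable, and $\chi_q\neq0$ in $\pi_{2q-3}E$ by \eqref{NotOrientable}. So it is not $q$-orientable. By \eqref{Even} its only odd homotopy group is $\pi_{2q-3}E$. The only possible differential on a class $x\in H^2(Z)$ is thus $d_{2q-2}x=\chi_qx^q$. This is zero by Lemma~\ref{Vanishing}, because $2\chi_q=0$. Proposition~\ref{Criterion} shows that $E$ is $G$-regular.\qed

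\subsection{Proof of Theorem~\ref{Anomalous}(c).}

Ordinary cohomology misses the obstruction, by Lemma~\ref{Vanishing}. We detect it in $K$-theory, using external squares as in Atiyah's construction of power operations \cite{Ati}. Choose a line bundle $\mathcal L$ on $Y$ whose first Chern class restricts to a generator of $H^2(\Omega G)$.

\begin{lemma}\label{Period}
Suppose that $X(q-1)_{(2)}$ is $G$-regular. Let $M$ be a simply connected smooth projective variety of complex dimension less than $q$. Let $f\colon M\to\Omega G$ be a continuous map such that $f^\ast\mathcal L$ is isomorphic to a holomorphic line bundle $L$. Then the holomorphic Euler characteristic $e(j)$ of $L^j$ satisfies
\[e(j+q/2)\equiv e(j)\pmod2\qquad\text{for all }j\in\Z.\]
\end{lemma}
\begin{proof}
Rotation by half a turn takes the concatenation $\delta\ast\delta'$ to $\delta'\ast\delta$. So $f\ast f\colon M\times M\to\Omega G$ is equivariant for $C_2\subset S^1$, acting on $M\times M$ by exchanging the factors. It induces a map
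\[W=S^2\times_{C_2}(M\times M)\longrightarrow S^3\times_{S^1}\Omega G=Y.\]
Since $\dim W\leqslant4q-2$, this map deforms into the $(4q-2)$-skeleton of $Y$. By Proposition~\ref{Criterion} and Lemma~\ref{LineBundles}, the pullback of $\mathcal L^q$ is congruent to $1$ modulo $2K^0(W)$.

Let $\Lambda$ be the line bundle on $W$ defined by the equivariant bundle $L\boxtimes L$. It agrees with the pullback of $\mathcal L$ on the simply connected fibre of $W\to\RP^2$. The two therefore differ by a line bundle on $\RP^2$, whose square is trivial. Hence
\begin{equation}\label{Congruence}
\Lambda^{j+q}\equiv\Lambda^j\pmod{2K^0(W)}.
\end{equation}

Now push forward to $K^0(\RP^2)=\Z\oplus\Z/2$. The torsion is generated by $\epsilon-1$, where $\epsilon$ is the line bundle of the sign representation. By the equivariant index theorem, the pushforward of $\Lambda^j$ is associated to the virtual $C_2$-representation $\sum(-1)^iH^i(M\times M,L^j\boxtimes L^j)$. By the K\"unneth formula this has dimension $e(j)^2$, and the involution has trace $e(j)$. So the pushforward is
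\[e(j)^2+\tbinom{e(j)}2(\epsilon-1).\]
The parities of $e^2$ and $\binom e2$ determine $e$ modulo $4$. Thus \eqref{Congruence} gives $e(j+q)\equiv e(j)\pmod4$.

Finally, $e$ is an integer-valued polynomial of degree less than $q$. If $\nabla$ is the forward difference operator then $\nabla^qe=0$, and
\[(1+\nabla)^q\equiv1+2\nabla^{q/2}+\nabla^q\pmod4.\]
Hence $\nabla^{q/2}e$ takes even values. The lemma follows, since $(1+\nabla)^{q/2}\equiv1+\nabla^{q/2}\pmod2$.
\end{proof}

Bott's map $f_i$ factors through the quotient $M$ of $G$ by the centralizer of $\lambda_i$, which is a homogeneous projective variety. By \eqref{Index}, after replacing $\mathcal L$ by its dual if necessary, we have $L=\mathcal O(n_i)$. Always $e(0)=1$. In each case we now contradict Lemma~\ref{Period}.

\begin{itemize}
\item For $\Spin(N)$ we have $q/2+3\leqslant N\leqslant q$. Take $M$ to be the quadric of dimension $N-2$, with $L=\mathcal O(1)$. Its canonical bundle is $\mathcal O(2-N)$, so $e(-q/2)=0$ by Kodaira vanishing.
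\item For $\mathrm E_7$ we have $q=32$. Take $M$ to be the Hermitian symmetric space of dimension $27$, with $L=\mathcal O(1)$. Its canonical bundle is $\mathcal O(-18)$, so $e(-16)=0$.
\item For $\mathrm E_8$ we again have $q=32$. Compose the previous map with $\Omega\mathrm E_7\to\Omega\mathrm E_8$, which is an isomorphism on $H^2$.
\item For $\mathrm G_2$ we have $q=8$. The short simple root gives the quadric of dimension $5$, with $L=\mathcal O(3)$. Here $e(4)=\binom{18}6-\binom{16}6=10556$ is even.
\end{itemize}
This proves Theorem~\ref{Anomalous}(c).\qed

\subsection{Proof of Corollary~\ref{Consequences}.}

For (a), pass as before to a simply connected simple factor with Coxeter number $h$. If this factor is anomalous, $p=2$ and $q\geqslant h$, apply Theorem~\ref{Anomalous}(c). In all other cases regularity implies $q$-orientability, by Theorem~\ref{Main}(b) or Theorem~\ref{Anomalous}(a), and we conclude by \eqref{NotOrientable}.

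For (b), the $p$-local sphere is $(p-1)$-orientable by Lemma~\ref{Obstruction}(iii). So it is $G$-regular when $p\geqslant2h$. When $p\leqslant2h-1$ it is not, because it has a ring map to $X(p-1)_{(p)}$, which is not $G$-regular by (a).

For (c), one direction is Theorem~\ref{Main}(a). Conversely, suppose that $E$ is $SU(n)$-regular for all $n$. By Theorem~\ref{Main}(b) it is $m$-orientable for all $m$. The maps $E^\ast(\CP^{m+1})\to E^\ast(\CP^m)$ are then surjective, so $E$ has a complex orientation.\qed

\end{document}
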